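\documentclass[12pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{asm}{Assumption}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\D{\mathbb D}
\def\la{\langle}
\def\ra{\rangle}

\title[Dense array borehole data]{Microlocal analysis of dense array borehole data via the first variation formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In dense array borehole imaging, the sources fill an open part of the surface and the receivers lie in a vertical well. Felea, Gaburro, Greenleaf and Nolan showed that the linearized scattering operator satisfies the traveltime injectivity condition when there are no caustics, and that fold caustics lead to a folded cross cap canonical relation. We give short proofs of both results, based on the first variation formula for the travel time. The proofs need fewer hypotheses. Rays from the sources may form arbitrary caustics, and in the fold case there is no small slope assumption and no exceptional set.
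\end{abstract}

\maketitle

\section{Introduction}\label{sec intro}

A vertical seismic profile is recorded by firing sources at the surface of the Earth and listening with receivers lowered into a well. To form an image, one linearizes the dependence of the measurements on the sound speed about a smooth background $c_0$, and applies the adjoint of the resulting operator $F$ to the data. The canonical relation $C$ of $F$ governs whether the image contains spurious singularities.

Felea, Gaburro, Greenleaf and Nolan \cite{FGGN} analyzed $C$ for three acquisition geometries. Their principal results concern the \emph{dense array}, and our aim is to give these simpler proofs. We do not revisit their crosswell and walkaway geometries.

Let $\R^3_+=\{x_3>0\}$ be the subsurface. The sources $S=(s,0)$ range over an open subset $\Sigma_S$ of the surface, and the receivers $R=(0,0,r)$ over an open segment $\Sigma_R$ of the positive $x_3$-axis. Recording during an open time interval $T$ gives the four-dimensional data set
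\[
\D=\Sigma_S\times\Sigma_R\times T .
\]

Sec.~\ref{sec model} recalls the model, the earlier work on which we draw, and two standard results on Fourier integral operators. The singularity classes are defined in the appendix, Sec.~\ref{sec sings}.

In Sec.~\ref{sec nocaustic} we prove Thm.~\ref{thm A}, which contains \cite[Thm.~3.1]{FGGN}: without caustics, $C$ satisfies the traveltime injectivity condition and $F^*F$ is pseudodifferential. The idea is that the data determine the ray leaving the source, so that the only unknown is the distance along this ray to the scattering point. The total travel time determines that distance. Infinitesimally this follows from the first variation formula, and globally from the fact that a shortest path has no corner. These two facts replace the Jacobian computations, the adapted coordinates and the separate treatment of constant $c_0$ in \cite{FGGN}.

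In Sec.~\ref{sec fold} we prove Thm.~\ref{thm B}, which contains \cite[Thm.~5.1]{FGGN}: for fold caustics, $C$ is a folded cross cap. The original proof analyzes the $6\times7$ and $8\times7$ differentials of the two projections. It assumes that the caustic has small slope and is transverse to the source rays, and it leaves out a set of codimension at least four. We reuse the infinitesimal step of Sec.~\ref{sec nocaustic} instead, and none of these restrictions is needed.

\section{Scattering model and microlocal analysis}\label{sec model}

\subsection{Scattering model and normal operator}

The microlocal treatment of linearized seismic imaging goes back to Beylkin \cite{Be85} and Rakesh \cite{Ra88}. The traveltime injectivity condition is due to Nolan and Symes \cite{NS97} and ten Kroode, Smit and Verdel \cite{KSV98}. For one source and an open set of surface receivers, it is known that only the caustics of the source wave have to be excluded \cite{NS97,OSH12}; see \cite{Bu25} for recent work on this geometry. By reciprocity, each receiver in the well gives an experiment of that type, so this feature of Thm.~\ref{thm A} is to be expected. The factor $1+\la p,q\ra$ below is familiar from Beylkin's determinant and also appears in \cite{FGGN}. The inversion formula \eqref{eq reflect} is the law of reflection, as used in single source migration.

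Let $c_0$ be smooth and positive on $\R^3$, with $g=c_0^{-2}dx^2$ complete (for example, $c_0$ bounded). A \emph{ray} is a unit speed geodesic segment of $g$, and its length is its travel time. We write $\la\cdot,\cdot\ra$ and $|\cdot|$ for the inner product and norm of $g$, and use $g$ to identify vectors with covectors.

Let $G(z,y,t)=G(y,z,t)$ be the forward Green's function of $\square=c_0^{-2}\partial_t^2-\Delta$. A perturbation $\delta c$ of the sound speed produces, to first order, the field $\square^{-1}\big(2c_0^{-3}\,\delta c\,\partial_t^2G(S,\cdot,\cdot)\big)$. Evaluating it at the receivers defines an operator $F_0$ acting on $\delta c$, with kernel
\begin{equation}\label{eq kernel}
2c_0(y)^{-3}\,\partial_t^2\big[G(S,y,\cdot)*G(R,y,\cdot)\big](t).
\end{equation}

\subsection{Microlocal analysis}

We use H\"ormander's classes $I^m(X,Y;C)$ \cite{Ho}. A nondegenerate phase with $N$ phase variables and an amplitude of order $\mu$ give an operator of order $\mu+\frac N2-\frac14(\dim X+\dim Y)$. The projections of $C$ to $T^*X$ and $T^*Y$ are denoted by $\pi_L$ and $\pi_R$. The \emph{traveltime injectivity condition}, or Bolker condition, says that $\pi_L$ is an injective immersion. We quote two results.

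\medskip
\noindent{\bf (a) Normal operators} (\cite{Gu85}, by the clean composition theorem \cite[Thm.~25.2.3]{Ho}). If $A\in I^m(X,Y;C)$ has a compactly supported kernel and $\pi_L$ is an injective immersion, then
\begin{equation}\label{eq normal}
A^*A\in\Psi^{2m+(\dim X-\dim Y)/2}(Y).
\end{equation}

\medskip
\noindent{\bf (b) The Green's function} (\cite{DH72}, \cite[\S26.1]{Ho}). For $z\neq y$, $G$ is a Lagrangian distribution of order $-\frac54$ associated with the rays from $z$ to $y$. Locally and modulo $C^\infty$, it is thus a finite sum of integrals
\begin{equation}\label{eq green}
\int e^{i\omega(t-\psi(z,y,\theta))}a(z,y,\theta,\omega)\,d\theta\,d\omega,\qquad \theta\in\R^k,
\end{equation}
where $a$ is a symbol of order $k/2$ in $\omega$, compactly supported in $\theta$. The equations $\psi_\theta=0$ have independent differentials, and their solutions parametrize an open set of rays. At a solution, $\psi$ is the length of the ray, and $-\psi_z$ and $\psi_y$ are its initial and final covectors. Away from caustics one can take $k=0$.

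\section{Dense array: no caustics}\label{sec nocaustic}

The first three assumptions below hold throughout the paper. The fourth is used only for the second half of Thm.~\ref{thm A}.

\begin{asm}[Support]\label{asm support}
The perturbation $\delta c$ has compact support in an open set $\Omega\subset\R^3_+\setminus\Sigma_R$.
\end{asm}

\begin{asm}[Muting]\label{asm mute}
The data are filtered by an operator $P\in\Psi^0(\D)$ with compactly supported kernel. It is microlocally smoothing at the covectors produced by unbroken rays that run from a source through $\Omega$ to a receiver.
\end{asm}

\begin{asm}[No grazing]\label{asm graze}
Every ray from a source to $\Omega$ leaves the surface strictly downward.
\end{asm}

\begin{asm}[No caustics]\label{asm nocaustic}
Only one ray joins a given $R\in\Sigma_R$ to a given $y\in\Omega$. It is a path of least time, and $y$ is not conjugate to $R$ along it.
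\end{asm}

We fix $\chi\in C_c^\infty(\Omega)$ equal to $1$ near the support of $\delta c$, and set $F=PF_0\chi$.

\begin{theorem}\label{thm A}
Under Assumptions \ref{asm support}--\ref{asm graze}, $F\in I^{3/4}(\D,\R^3_+;C)$, with $C$ given by \eqref{eq C} below. If Assumption \ref{asm nocaustic} also holds, then $C$ satisfies the traveltime injectivity condition and $F^*F\in\Psi^2(\R^3_+)$.
\end{theorem}

\noindent{\bf Remark.} These are Assumptions 3.1, 3.2, 4.2 and 4.1 of \cite{FGGN}, with some conventions spelled out. In that paper rays travel inside the Earth, and $\Omega$ must avoid the receivers for the travel time to be smooth. The compact support of $P$ is a taper which ensures that $F^*F$ is defined. Assumption \ref{asm nocaustic} is imposed there on the sources as well, and $F$ and $C$ are built from least time rays alone. If later arrivals exist but are discarded in this way, the proof below applies unchanged to the rays that are kept.

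\subsection{Broken rays and the canonical relation}

A \emph{source ray} is a ray from some $S\in\Sigma_S$ to some $y\in\Omega$. Let $u$ be its length, $p$ its final velocity, and $\sigma\in\R^2$ the horizontal part of its initial covector. By Assumption \ref{asm graze}, $(s,\sigma)$ determines the initial velocity, so $(s,\sigma,u)$ are global coordinates on the manifold $\Gamma_S$ of source rays. The same assumption says that the geodesic flow is transverse to $\{x_3=0\}$ at the initial point. Hence
\begin{equation}\label{eq flow}
(s,\sigma,u)\mapsto(y,p)\ \text{ is a local diffeomorphism into the unit sphere bundle.}
\end{equation}

A \emph{receiver ray} is a ray from some $R\in\Sigma_R$ to some $y\in\Omega$. Let $v$ be its length, $q$ its final velocity, and $\rho$ the vertical component of its initial covector. These rays form a four-dimensional manifold $\Gamma$, parametrized by $r$, the initial direction and $v$. Let $\Lambda_r\subset\Gamma$ be the slice on which $r$ is fixed, and let
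\[
E:\Gamma\to\Omega
\]
be the endpoint map. Then $E|_{\Lambda_r}$ is the exponential map at $R$ in polar coordinates, and its critical points are the caustics.

A \emph{broken ray} consists of a source ray and a receiver ray $\gamma$ with the same endpoint $y$. Its travel time is $t=u+v$, and it is unbroken exactly when $p+q=0$. The canonical relation is
\begin{equation}\label{eq C}
C=\big\{\big(s,r,t,\ \omega\sigma,\omega\rho,\omega\,;\ y,\ \omega(p+q)\big):\ \omega\neq0,\ t\in T,\ p+q\neq0\big\}.
\end{equation}
The covectors in Assumption \ref{asm mute} are those given by the same formula with $p+q=0$. We regard $C$ as an immersed submanifold, parametrized by the broken ray and $\omega$. By \eqref{eq flow}, $(\gamma,p,\omega)$ are local coordinates on it.

The first variation formula gives $du=\la p,dy\ra-\sigma\cdot ds$ and $dv=\la q,dy\ra-\rho\,dr$. Adding these, we obtain on $C$ the identity
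\begin{equation}\label{eq var}
dt+\sigma\cdot ds+\rho\,dr=\la p+q,dy\ra .
\end{equation}
Since $p$ and $q$ are unit vectors, we also have
\begin{equation}\label{eq pos}
\la p+q,p\ra=\la p+q,q\ra=1+\la p,q\ra=\tfrac12|p+q|^2>0 .
\end{equation}

The first assertion of Thm.~\ref{thm A} follows from a standard computation, as in \cite{Ra88,NS97}. We include it because the receivers are not on the surface.

\begin{proposition}\label{prop FIO}
Under Assumptions \ref{asm support}--\ref{asm graze}, $F\in I^{3/4}(\D,\R^3_+;C)$.
\end{proposition}

\begin{proof}
Insert \eqref{eq green} into \eqref{eq kernel}. Smooth remainders contribute smooth terms, because $G$ vanishes for $t<0$ and is a smooth function of $(z,y)$ with values in distributions of $t$. Convolution multiplies Fourier transforms, so the other terms have phases
\[
\phi=\omega\big(t-\psi_1(S,y,\theta_1)-\psi_2(R,y,\theta_2)\big)
\]
and amplitudes of order $2+k/2$, where $k=k_1+k_2$ is the number of $\theta$ variables.

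The initial point is a submersion on the manifold of all rays. Therefore $\partial_{\theta_1}\psi_1=0$ and $\partial_{\theta_2}\psi_2=0$ each remain nondegenerate after restriction to $z=S$ and $z=R$, and they define open subsets of $\Gamma_S$ and $\Gamma$. The two systems share only the variable $y$, and $y$ is a submersion on $\Gamma_S$ by \eqref{eq flow}, so they are jointly nondegenerate. The last equation, $\phi_\omega=0$, is the only one involving $t$. Thus $\phi$ is a nondegenerate phase in the $k+1$ variables $(\omega,\omega\theta_1,\omega\theta_2)$, and it parametrizes \eqref{eq C} with $p+q=0$ allowed. In these variables the amplitude has order $2-k/2$, so the order of the kernel is
\[
2-\tfrac k2+\tfrac{k+1}2-\tfrac74=\tfrac34 .
\]
Finally, since $\phi_t=\omega\ne0$, applying $P$ changes only the amplitude and does not raise its order. By Assumption \ref{asm mute}, the new amplitude is rapidly decreasing near the points with $p+q=0$.
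\end{proof}

\subsection{Proof of Thm.~\ref{thm A}}

The following lemma holds whatever caustics are present. For a vector $W$ tangent to $C$, let $W_\Gamma\in T\Gamma$ be the corresponding variation of the receiver ray.

\begin{lemma}\label{lem kernel}
The map $W\mapsto W_\Gamma$ sends $\ker d\pi_L$ injectively into $\ker dE\cap T\Lambda_r$.
\end{lemma}

\begin{proof}
A vector $W\in\ker d\pi_L$ annihilates $s,r,t,\omega$ and $\sigma$. It therefore changes only the length of the source ray, so that $dy(W)=du(W)\,p$. Evaluating \eqref{eq var} on $W$ gives
\[
0=\la p+q,p\ra\,du(W),
\]
and $du(W)=0$ by \eqref{eq pos}. Hence $W$ annihilates $y$ and $p$. In the coordinates $(\gamma,p,\omega)$ we get $W=(W_\Gamma,0,0)$, with $dE(W_\Gamma)=0$ and $dr(W_\Gamma)=0$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm A}]
The first assertion is Prop.~\ref{prop FIO}. Now let Assumption \ref{asm nocaustic} hold. The absence of conjugate points means that $\ker dE\cap T\Lambda_r=0$, so $\pi_L$ is an immersion by Lemma \ref{lem kernel}.

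Suppose that two points of $C$, labelled $1$ and $2$, have the same image under $\pi_L$. They share $s,\sigma,r,t$ and $\omega$. Their source rays are then initial segments of one geodesic, say with $u_1\le u_2$. If $u_1<u_2$, follow the second receiver ray from $R$ to $y_2$, and then follow the source ray backwards from $y_2$ to $y_1$. This path has length
\[
v_2+(u_2-u_1)=t-u_1=v_1,
\]
which is the least time from $R$ to $y_1$. A shortest path has no corner, so $q_2=-p_2$, contrary to \eqref{eq C}. Hence $u_1=u_2$ and $y_1=y_2$, and the receiver rays coincide by uniqueness. Thus $\pi_L$ is injective.

By \eqref{eq normal}, $F^*F$ is pseudodifferential of order $2\cdot\frac34+\frac12=2$.
\end{proof}

Note that the arc from $y_1$ to $y_2$ may leave $\Omega$. Unlike a mean value argument, the proof uses no information about the travel time at intermediate points.

\section{Dense array: fold caustics}\label{sec fold}

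\subsection{Fold caustics and folded cross caps}

We now drop Assumption \ref{asm nocaustic}. The next definition is \cite[Def.~5.1]{FGGN}. There $\Gamma$ is placed in $T^*\R^3$ by $\gamma\mapsto(y,q)$, so that $E$ becomes the spatial projection.

\begin{defn}\label{def caustic}
The background has \emph{at most fold caustics with respect to the borehole} if \emph{(i)} each $E|_{\Lambda_r}$ has only Whitney fold singularities, and \emph{(ii)} $E$ is a submersion with folds.
\end{defn}

Only the second condition will be used.

\begin{theorem}\label{thm B}
Let Assumptions \ref{asm support}--\ref{asm graze} hold, and let $E$ be a submersion with folds. Then $F\in I^{3/4}(\D,\R^3_+;C)$, and all of $C$ is a folded cross cap.
\end{theorem}

The class in question was introduced by Felea and Greenleaf \cite{FG08}. An immersed submanifold of a cotangent bundle is \emph{nonradial} if the pullback of the canonical one-form to it vanishes nowhere.

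\begin{defn}
A canonical relation with $\dim X=\dim Y+1$ is a \emph{folded cross cap} if $\pi_R$ is a submersion with folds, $\pi_L$ is a cross cap, and the images under $\pi_R$ and $\pi_L$ of their common critical set are nonradial.
\end{defn}

For such relations it is shown in \cite{FG08} that, microlocally, $A\in I^{m-1/4}(C)$ implies $A^*A\in I^{2m-1/2,\,1/2}(\Delta,\tilde C)$. This is a paired Lagrangian class associated with the diagonal $\Delta$ and a two-sided fold $\tilde C$. By Thm.~\ref{thm B}, this result applies with $m=1$ to $F$ microlocalized near any critical point. Away from $\Delta\cap\tilde C$, the image then has order $2$ and the artifact has order $\frac32$.

\subsection{Proof of Thm.~\ref{thm B}}

We first record the classical argument for the equality of coranks, which also gives the equality of two ideals.

\begin{lemma}\label{lem minors}
For any canonical relation, $d\pi_L$ and $d\pi_R$ have the same corank at each point, and their maximal minors locally generate the same ideal.
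\end{lemma}

\begin{proof}
A Lagrangian submanifold is locally a graph over one of the coordinate Lagrangian subspaces \cite[\S\S41, 48]{Ar}. We may therefore replace some pairs $(x_j,\xi_j)$ by $(\xi_j,-x_j)$, and some $(y_j,\eta_j)$ by $(\eta_j,-y_j)$, so that $C$ has a generating function $H(x,\eta)$. Then
\[
\pi_L(x,\eta)=(x,H_x),\qquad \pi_R(x,\eta)=(H_\eta,\eta).
\]
Row operations reduce each differential to the direct sum of an identity matrix and either $H_{x\eta}$ or its transpose.
\end{proof}

By Prop.~\ref{prop FIO}, it remains to check the three properties of a folded cross cap.

\medskip
\noindent\emph{The right projection.} Put $\eta=\omega(p+q)$. By \eqref{eq pos},
\begin{equation}\label{eq reflect}
\omega=\frac{|\eta|^2}{2\la\eta,q\ra},\qquad p=\frac\eta\omega-q .
\end{equation}
Conversely, if $\la\eta,q\ra\ne0$, these formulas give a number $\omega\neq0$ and a unit vector $p\ne-q$. We may thus replace the local coordinates $(\gamma,p,\omega)$ on $C$ by $(\gamma,\eta)$, and then
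\[
\pi_R(\gamma,\eta)=(E(\gamma),\eta).
\]
Since $E$ is a submersion with folds, so is $\pi_R$. Its critical set is $\Sigma=\{\gamma\in\Sigma(E)\}$, of codimension two. Along $\Sigma(E)$ we have
\begin{equation}\label{eq split}
T\Gamma=T\Sigma(E)\oplus\ker dE .
\end{equation}

\medskip
\noindent\emph{The left projection.} By Lemma \ref{lem minors}, $\pi_L$ also has critical set $\Sigma$, has corank one there, and its maximal minors generate the ideal of $\Sigma$. If $W\in\ker d\pi_L\cap T\Sigma$, then $W_\Gamma\in\ker dE\cap T\Sigma(E)$ by Lemma \ref{lem kernel}. So $W_\Gamma=0$ by \eqref{eq split}, and $W=0$ by Lemma \ref{lem kernel} again. Hence $\pi_L$ is a cross cap.

\medskip
\noindent\emph{Nonradiality.} Both projections restrict to immersions on $\Sigma$. Multiplying \eqref{eq var} by $\omega$ shows that both pull back the canonical one-form to $\la\eta,dy\ra$. It therefore suffices to find, at each point of $\Sigma$, a tangent vector on which this form is nonzero. Lengthening the receiver ray gives $q=dE(\partial_v)$. By \eqref{eq split}, we also have $q=dE(V)$ for some $V\in T\Sigma(E)$; in other words, the ray is tangent to the caustic. In the coordinates $(\gamma,\eta)$ the vector $(V,0)$ is tangent to $\Sigma$, and on it the form equals
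\[
\la\eta,q\ra=\omega\la p+q,q\ra\neq0 .
\]
This proves Thm.~\ref{thm B}. \qed

\section{Appendix: Singularity classes}\label{sec sings}

Let $f$ be a smooth map from an $N$-manifold $Z$ to an $M$-manifold, and let $\Sigma(f)$ be the set where $df$ does not have maximal rank. We use the following standard descriptions; see \cite{GG} and \cite[\S2]{FG08}.

\begin{defn}
For $N\ge M$, $f$ is a \emph{submersion with folds} if near each point of $\Sigma(f)$ there are coordinates in which
\[
f(x)=(x_1,\dots,x_{M-1},\ \pm x_M^2\pm\dots\pm x_N^2).
\]
When $N=M$, such a singularity is a \emph{Whitney fold}.
\end{defn}

The normal form shows that $\Sigma(f)$ has codimension $N-M+1$ and that its ideal is generated by the maximal minors of $df$. It also shows that, along $\Sigma(f)$, the corank of $df$ is one and $TZ=T\Sigma(f)\oplus\ker df$.

\begin{defn}
For $N<M$, $f$ is a \emph{cross cap} if $\Sigma(f)$ is a submanifold of codimension $M-N+1$ on which $df$ has corank one, the maximal minors of $df$ generate the ideal of $\Sigma(f)$, and $\ker df\cap T\Sigma(f)=0$.
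\end{defn}

\end{document}
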